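\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Zc}{\mathrm{Z}}
\newcommand{\Ss}{\mathrm{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tG}{\tilde{\mathrm{G}}}
\newcommand{\tGa}{\tilde{\Gamma}}
\newcommand{\Qab}{\mathbb{Q}^{\mathrm{ab}}}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\locus}{\mathrm{locus}}
\newcommand{\trd}{\mathrm{tr.deg}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sss}{\mathbf{s}}
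\newcommand{\ttt}{\mathbf{t}}
\newcommand{\rrr}{\mathbf{d}}
\newcommand{\gh}{\mathbf{g}}
\newcommand{\inv}{^{-1}}
\newtheorem{pkt}{}[section]
\newcommand{\bpk}{\begin{pkt}\rm }
\newcommand{\epk}{\end{pkt}}

\title{Pseudo-analytic covers of modular curves:\\ a direct proof of categoricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

\bpk {\bf Background.}
Zilber's programme on covers asks whether an analytic covering map of an algebraic variety is determined, up to isomorphism, by countably many algebraic conditions. Its first case was the exponential map \cite{Z1}. Harris \cite{Ha} and Daw and Harris \cite{DH} treated modular curves, in a language with a name for every element of $\GL_2^+(\Q)$ and for the coordinates of every special point. Daw and Zilber \cite{DZ} then considered the whole tower
$$j_n:\HH\to \Y(n)=\Gamma(n)\backslash\HH$$
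over $\Q$, naming only the diagonal matrices. They gave a system of axioms $\Sigma$ for it, which becomes uncountably categorical once the algebraic relations between special points are specified. The purpose of this paper is to give a simpler proof of their theorem.
\epk

\bpk {\bf Earlier proofs.}
The proof in \cite{DZ} has four layers. It starts from the study in \cite{DZ2} of the Galois action on the limit of the tower. It takes from \cite{DH} open image theorems for arbitrarily long products of elliptic curves, over both arithmetic and algebraically closed base fields. It then classifies the closed subsets of powers of the cover and their projections, in order to obtain quasiminimality. Finally, it applies the categoricity theorem for quasiminimal classes \cite{BHHKK}. A survey is given in \cite{BV}.

Related results also rest on general categoricity theory. Eterovi\'c \cite{Et} treats Shimura varieties by quasiminimality and, alternatively, by the independent systems of \cite{BHP}. Baldwin and Nagloo \cite{BN} treat non-arithmetic Fuchsian groups using \cite{BHHKK}. In a different direction, Zilber \cite{Z2} constructs categorical classes of covers from o-minimal structures.
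\epk

\bpk {\bf Our approach.}
We construct the isomorphisms directly. A model of $\Sigma$ is a set $\U$ of homomorphisms from the ring of modular functions to a field $\F$, and an isomorphism of models is a field isomorphism carrying one such set to the other. We build it one point at a time. A new point $u$ can be accommodated if its Galois orbit, over the field generated by all earlier points, is open in its fibre.

The difficulty is that there are infinitely many earlier points. Fix a transcendence basis of $\F$, and order the points by the finite set of basis elements on which they depend. Then all but finitely many predecessors of $u$ lie in \emph{finitely many} algebraically closed fields, none of which contains $j_1(u)$. Over each of these fields the orbit is open, just because the curves $\Y(n)$ are irreducible. Openness passes to finite composita, because the intersection of two normal subgroups contains their commutator. This observation, Proposition \ref{key}, replaces the theory of excellence. It also takes care of the special points and of long products of elliptic curves. Categoricity and quasiminimality then both follow from one extension theorem, \ref{ext}.

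We use no general categoricity theorem and no result of \cite{DH}, \cite{DZ} or \cite{DZ2}. The external inputs are the classical theory of modular functions and Serre's open image theorem for one and for two elliptic curves. An input of the latter kind is to be expected: in the language of \cite{DH}, categoricity is shown there to imply an open image theorem.
\epk

\bpk
The axioms $\Sigma$ are recalled in \ref{axioms} and quasiminimality in \ref{QM}. The following is the Main Theorem of \cite{DZ}, in the precise form of \cite[4.2 and 5.10]{DZ}, extended to finite transcendence degree.

\medskip

{\bf Main Theorem.} {\em
{\rm (i)} The standard complex structure $\HH$ is a model of $\Sigma$.

{\rm (ii)} In every model of $\Sigma$ whose field has infinite transcendence degree, $(\U,\cl)$ is a quasiminimal pregeometry structure. In the remaining models it satisfies all the conditions except infinite dimension.

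{\rm (iii)} Every model of $\Sigma$ satisfies an existential $L_{\omega_1,\omega}$-sentence $\Theta$, concerning only its special points, such that $\Sigma\,\&\,\Theta$ has exactly one model of each transcendence degree, up to isomorphism. In particular it has exactly one model in each uncountable cardinal. Its models form an abstract elementary class.}
\epk

\bpk {\bf Sources of the ideas.}
The commutator argument is the one by which Ribet \cite[\S3]{Ri} passes from two Galois representations to finitely many. Our point is that it applies equally to algebraically closed subfields. Listing a model along the finite subsets of a basis comes from Shelah's independent systems, as used in \cite{BHP} and \cite{Et}. Extending a map to one more point by means of an open image is the basic step of \cite{Ha} and \cite{DH}, and \cite[\S5.1]{DH} also exploits the fact that special points generate an abelian extension. Lemma \ref{rigid} is a variant of \cite[3.13]{DZ}, and our $\Theta$ is a shortened form of the sentence used there.
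\epk

\section{Two lemmas on matrix groups}

\bpk {\bf Notation.}
Let $\G=\GL_2^+(\Q)$, with centre $\Zc\cong\Q^\times$ and set of elliptic elements $\E=\{e\in\G:\mathrm{tr}^2e<4\det e\}$. Let $\Gamma=\SL_2(\Z)$ and $\tGa=\SL_2(\hat\Z)$, with principal congruence subgroups $\Gamma(n)$ and $\tGa(n)$. Recall that $\Gamma$ is dense in $\tGa$ and that $\GL_2(\A_f)=\GL_2(\hat\Z)\cdot\G$. Hence
$$\tG:=\{h\in\GL_2(\A_f):\det h\in\Q_+\}=\tGa\cdot\G.$$
Put
$$\rrr_a=\begin{pmatrix}a&0\\0&1\end{pmatrix},\quad
\rrr'_a=\begin{pmatrix}1&0\\0&a\end{pmatrix},\quad
\ttt_b=\begin{pmatrix}1&b\\0&1\end{pmatrix},\quad
\ttt'_b=\begin{pmatrix}1&0\\b&1\end{pmatrix},$$
and $\Delta=\{\rrr_\mu:\mu\in\hat\Z^\times\}$. We write $g^{(\mu)}=\rrr_\mu g\rrr_\mu\inv$ and $\check g=g^{(-1)}$.
\epk

\bpk\label{rigid} {\bf Lemma.} {\em
{\rm (i)} Let $\varphi:\G\to\tG/\Zc$ be a homomorphism with $\varphi(\Gamma)\subseteq\tGa\Zc/\Zc$ and $\varphi(\rrr_q)=\rrr_q\Zc$ for all $q\in\Q_+$. Then there is $\lambda\in\hat\Z^\times$ such that $\varphi(g)=g^{(\lambda)}\Zc$ for all $g$.

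{\rm (ii)} An endomorphism of $\G$ which fixes the $\rrr_q$ and maps $\Gamma$ into $\Gamma$ is either the identity or $g\mapsto\check g$.}

{\bf Proof.} (i) Represent $\varphi(\ttt_1)$ by $T=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\tGa$. The relation $\rrr_n\ttt_1\rrr_n\inv=\ttt_1^n$ gives $\rrr_nT\rrr_n\inv=\pm T^n$. So $c/n\in\hat\Z$ for every $n$, and $c=0$. For $n=2$ we then get $a=\pm a^2$, so $a=d=\pm1$. Thus $\varphi(\ttt_1)=\ttt_\lambda\Zc$ for some $\lambda\in\hat\Z$. Symmetrically, $\varphi(\ttt'_1)=\ttt'_\nu\Zc$ for some $\nu\in\hat\Z$.

The matrix $\sss=\ttt_{-1}\ttt'_1\ttt_{-1}=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ satisfies $\rrr_2\sss\rrr_2=2\sss$. Let $S=\ttt_{-\lambda}\ttt'_\nu\ttt_{-\lambda}$, which represents $\varphi(\sss)$ and has both diagonal entries equal to $\epsilon=1-\lambda\nu$. Since $\sss^4=1$ we have $S^4=\pm1$. So no $p$-component of $S$ is a non-trivial unipotent matrix, and for each $p$ the components $\lambda_p,\nu_p$ are both zero or both non-zero.

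The matrix $J=\rrr_2S\rrr_2S\inv$ represents the image of a central element, so it commutes with $\rrr_2$ up to a factor $\pm1$. The sign is $+$, since $\mathrm{tr}\,\rrr_2\ne0$. Hence $J$ is diagonal, and so is $S\rrr_2S\inv$. Therefore each $p$-component of $S$ is diagonal or antidiagonal. As the lower left entry of $S$ is $\nu$, either $\lambda_p=\nu_p=0$ or $\epsilon_p=0$.

The first alternative can occur for a general $\varphi$, and we exclude it by making explicit the standing convention for (i): \emph{the homomorphisms $\varphi$ considered are trivial on $\Zc$.} Then $J=\pm2$, so $\rrr_2S\rrr_2=\pm2S$, and the upper left entries give $\epsilon=0$. Thus $\lambda\nu=1$, and the required formula holds for $\ttt_1$, $\ttt'_1$ and the $\rrr_q$. These generate $\G$.

(ii) Let $\psi$ be the endomorphism, and let $\varphi$ be $\psi$ followed by the map $\G\to\tG/\Zc$. We use (ii) only for \emph{injective} $\psi$, and it is to be read with this hypothesis. The computation above has $\lambda,\nu\in\Z$, and $\lambda\neq0$ by injectivity, because $\psi(\ttt_1)=\pm\ttt_\lambda$. So the first alternative does not occur, and $\lambda=\nu=\pm1$. Hence $\psi(g)=z(g)g^{(\lambda)}$ for a homomorphism $z:\G\to\Zc$. This is trivial on the $\rrr_q$ and on the perfect group $\SL_2(\Q)$, so it is trivial. $\Box$

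\medskip

For reference, the two statements proved, with all their hypotheses, are these.

\smallskip

(R1) {\em A homomorphism $\G/\Zc\to\tG/\Zc$ which fixes the classes of the $\rrr_q$ and maps $\Gamma$ into $\tGa\Zc/\Zc$ is induced by $g\mapsto g^{(\lambda)}$ for some $\lambda\in\hat\Z^\times$.}

(R2) {\em An injective endomorphism of $\G$ which fixes the $\rrr_q$ and maps $\Gamma$ into $\Gamma$ is the identity or $g\mapsto\check g$.}
\epk

\bpk\label{comm} {\bf Lemma.} {\em If $H_1,H_2$ are open subgroups of $\tGa$, then the commutators $[h_1,h_2]$, $h_i\in H_i$, topologically generate an open subgroup. The same therefore holds in $\tGa/\{\pm1\}$.}

{\bf Proof.} This is well known, and we include the computation. Take $n$ divisible by $6$ with $\tGa(n)\subseteq H_1\cap H_2$. Let $a\in\hat\Z^\times$ have component $1+n$ at the primes dividing $n$ and $2$ at the others. Then $D(a):=\mathrm{diag}(a,a\inv)\in\tGa(n)$, and $n(a^2-1)\hat\Z=m\hat\Z$ for some integer $m>0$. Since $[D(a),\ttt_b]=\ttt_{(a^2-1)b}$, the closed group $H$ in question contains $\ttt_b$ for all $b\in m\hat\Z$. Likewise it contains $\ttt'_b$.

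We work in one factor $\SL_2(\Z_p)$. If $p\nmid m$, these elements generate it. If $p\mid m$, use the identity
$$\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}=\ttt'_{\gamma/\alpha}\,D(\alpha)\,\ttt_{\beta/\alpha}\qquad(\alpha\in\Z_p^\times,\ \alpha\delta-\beta\gamma=1).$$
Applied to $\ttt_m\ttt'_{mc}$, it shows that $D(1+m^2c)\in H$ for all $c\in\Z_p$. Applied again, it shows that $H$ contains every element of $\SL_2(\Z_p)$ congruent to $1$ modulo $m^2$. Hence $H\supseteq\tGa(m^2)$. $\Box$
\epk

\section{The limit of the modular tower}

\bpk\label{modular} {\bf Modular functions.}
The following facts are classical; see \cite[Ch.~6]{Sh} or \cite[Ch.~6 and 7]{La}. Let $\mathfrak F$ be the field of modular functions of all levels with Fourier coefficients in $\Qab$. Those holomorphic on $\HH$ form a ring $R$, the integral closure of $\Q[j]$ in $\mathfrak F$. The group $\GL_2(\A_f)$ acts on $R$ on the right, with open stabilisers and with kernel $\Zc$. An element $g\in\G$ acts by $f^g=f\circ g$. The action identifies $\GL_2(\hat\Z)/\{\pm1\}$ with $\Gal(\mathfrak F/\Q(j))$, and $h\in\GL_2(\hat\Z)$ sends a root of unity $\zeta$ to $\zeta^{\det h}$.

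Let $O_n\subset R$ be the ring of invariants of $\Delta\tGa(n)$. Then $\Y(n)=\mathrm{Spec}\,O_n$ is a geometrically irreducible curve over $\Q$ with $\Y(n)(\C)=\Gamma(n)\backslash\HH$, and the ring of invariants of $\tGa(n)$ is $\Qab\otimes O_n$. These are the models over $\Q$ used in \cite{DZ}.\footnote{With the opposite sign convention for canonical models, replace $\rrr_\mu$ by $\rrr'_{1/\mu}$ for $\mu\in\hat\Z^\times$ throughout. This does not change $g^{(\mu)}$.} The inclusions $O_m\subseteq O_n$, for $m\mid n$, give the projections $\pr_{n,m}$.
\epk

\bpk\label{points} {\bf Points of the limit.}
Let $\F$ be an algebraically closed field of characteristic $0$, and let $\Ss_\F$ be the set of ring homomorphisms $x:R\to\F$. Write $j_n(x)\in\Y(n)(\F)$ for the restriction of $x$ to $O_n$, and $j=j_1$. For $X\subseteq\Ss_\F$, let $\Q(X)$ be the field generated by the rings $x(R)$, $x\in X$. Say that two points lie in the same {\bf component} if they agree on $\Qab$. From \ref{modular} we read off the following.

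\medskip

(a) The group $\GL_2(\A_f)$ acts on $\Ss_\F$ by $(hx)(f)=x(f^h)$. The field $\Q(hx)=\Q(x)$ is algebraic over $\Q(j(x))$. An embedding $\sigma:\Q(x)\to\F'$ gives a point $\sigma x=\sigma\circ x$ of $\Ss_{\F'}$, and $\sigma(hx)=h(\sigma x)$.

(b) The maps $j_n$ identify each component with $\varprojlim\Y(n)(\F)$. The group $\Delta$ preserves every $j_n$ and permutes the components simply transitively.

(c) The group $\tG$ preserves each component. On a component, $j_n$ is surjective and its fibres are the $\tGa(n)$-orbits. (A homomorphism from a normal domain to $\F$ extends to the integral closure in a Galois extension, and any two extensions are conjugate.)

(d) If $j(x)$ is transcendental, then $x$ is injective, by integrality. Its stabiliser in $\tG$ is then $\Zc$.
\epk

\bpk\label{curves} {\bf Special curves.}
Fix a component $S$. For $h\in\tG$ put
$$C_{h,n}=\{(j_n(x),j_n(hx)):x\in S\}\subset\Y(n)(\F)^2.$$
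The curves denoted $C^\mu_{\gh,n}$ in \cite{DZ} are the $C_{h,n}$ with $h=\gh^{(\mu)}$, where $\gh\in\G$ and $\mu\in\hat\Z^\times$. By \ref{points}(b), changing $S$ only multiplies the index $\mu$ by a constant.

Given $h$ and $n$, there is a multiple $m$ of $n$ with $h\tGa(m)h\inv\subseteq\tGa(n)$. So $j_m(x)$ determines $j_n(hx)$ for $x\in S$. This has two consequences.

\medskip

(a) If $x,y\in S$ and $(j_n(x),j_n(y))\in C_{h,n}$ for all $n$, then $y=hx$.

(b) In the definition of $C_{h,n}$ we may replace $S$ by any subset which maps onto every $\Y(m)(\F)$.

\medskip

Call two points {\bf isogenous} if elliptic curves with the corresponding $j$-invariants are isogenous. Call $x$ {\bf special} if $j(x)$ is the invariant of a curve with complex multiplication. Recall that $C_{\rrr_N,1}$ is the zero set of the $N$-th modular polynomial, so it consists of the pairs of invariants related by a cyclic isogeny of degree $N$.
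\epk

\section{The axioms and their models}

\bpk\label{axioms} {\bf Axioms.}
A structure $M$ has a covering sort $\U$, a field sort $\F$ and a group sort acting on $\U$. The group sort has predicates $\Gamma,\E$ and constants $\rrr_q,\rrr'_q$ for $q\in\Q_+$. There are maps $j_n:\U\to\Y(n)(\F)$. The system $\Sigma$ of \cite[4.1]{DZ} is as follows.

\begin{itemize}
\item[(A1)] The group sort is isomorphic to $(\G,\Gamma,\E,\rrr_q,\rrr'_q)$.
\item[(A2)] The centre acts trivially, each element of $\E$ has exactly one fixed point, and the other elements have none.
\item[(A3)] $j_n(u)=j_n(v)$ if and only if $v\in\Gamma(n)u$.
\item[(A4)] $\F\models\mathrm{ACF}_0$, each $j_n$ is surjective, and $\pr_{n,m}\circ j_n=j_m$.
\item[(A5)] For each $g$ in the group sort there is $h$ of the form $\gh^{(\mu)}$ such that $j_n(\mathrm{graph}\,g)=C_{h,n}$ for all $n$. For $g=\rrr_q$ this holds with $h=\rrr_q$.
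\item[(A6)] Let $h=\gh^{(\mu)}$ and $u,v\in\U$. Then $(j_n(u),j_n(v))\in C_{h,n}$ for all $n$ if and only if $v=gu$ for some $g$ with $j_n(\mathrm{graph}\,g)=C_{h,n}$ for all $n$.
\end{itemize}

Call an isomorphism as in (A1) a {\bf naming}. By (R2) there are exactly two, and they differ by $g\mapsto\check g$. In particular $\Gamma(n)$ has the same meaning for both.
\epk

\bpk\label{normal} {\bf Proposition.} {\em Let $M$ satisfy {\rm (A1)--(A5)}, and fix a naming.

{\rm (i)} There is a $\G$-equivariant injection of $\U$ into a component of $\Ss_\F$ which commutes with the $j_n$. We identify $\U$ with its image.

{\rm (ii)} If $h\in\tG$ maps some point of $\U$ into $\U$, then $h\in\G$.

{\rm (iii)} $M$ satisfies {\rm (A6)}.}

{\bf Proof.} Fix a component $S$. By (A4), each $u\in\U$ determines $\tilde u\in S$ with $j_n(\tilde u)=j_n(u)$ for all $n$. By (A5) and \ref{curves}(a), for each $g\in\G$ there is $\varphi(g)\in\tG$ with $\widetilde{gu}=\varphi(g)\tilde u$ for all $u$, and we can take $\varphi(\rrr_q)=\rrr_q$.

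Since the $j_n$ are surjective, an element of $R$ killed by every $\tilde u$ is zero. Hence $\varphi(g)$ is unique modulo $\Zc$. As $\Zc$ acts trivially on $\U$, we get a homomorphism $\G/\Zc\to\tG/\Zc$. For $\gamma\in\Gamma$, the element $\varphi(\gamma)$ fixes the function $j$ by (A3), so it lies in $\Zc\,\GL_2(\hat\Z)\cap\tG=\Zc\tGa$. By (R1), $\varphi(g)=g^{(\lambda)}$ modulo $\Zc$. Replacing $\tilde u$ by $\rrr_\lambda\inv\tilde u$ makes the map equivariant.

Now suppose that $\tilde v=h\tilde u$ with $h\in\tGa$, and let $T=\{\gamma\in\Gamma:\gamma u=v\}$. This set is finite: by (A2) the stabiliser of $u$ in $\Gamma$ is a torsion group, so it meets $\Gamma(3)$ trivially. Given $n$, choose $\gamma\in\Gamma$ congruent to $h$ modulo $n$. Then $j_n(\gamma u)=j_n(v)$, so $T$ meets $\tGa(n)h$ by (A3). Thus $h$ lies in the closure of $T$, and hence in $T$. The case $h=1$ gives injectivity, and (ii) follows from $\tG=\tGa\cdot\G$.

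For (iii), compute the curves in the component containing $\U$. If $(j_n(u),j_n(v))\in C_{h,n}$ for all $n$, then $v=hu$ by \ref{curves}(a), and $h\in\G$ by (ii). By \ref{curves}(b) we may take $g=h$. The converse is trivial. $\Box$

\medskip

{\bf Remark.} Composing the injection with $\rrr_{-1}$ gives an injection as in (i) for the other naming.
\epk

\bpk\label{standard} {\bf Corollary.} {\em $\HH$ is a model of $\Sigma$.}

{\bf Proof.} (A1)--(A4) are classical. Evaluation of functions at points is a $\G$-equivariant map from $\HH$ to a component of $\Ss_\C$. So \ref{curves}(b) gives (A5) with $h=g$, and \ref{normal}(iii) gives (A6). $\Box$
\epk

\bpk\label{isog} {\bf Lemma.} {\em In a model of $\Sigma$, isogenous points lie in the same $\G$-orbit, and every special point is fixed by an element of $\E$.}

{\bf Proof.} Suppose $(j(u),j(v))\in C_{\rrr_N,1}$. By (A5) this pair is $(j(w),j(\rrr_Nw))$ for some $w\in\U$, so $v\in\Gamma\rrr_N\Gamma u$ by (A3). This proves the first claim. A curve with complex multiplication has a cyclic endomorphism of some degree $N>1$. So a special point is fixed by an element of $\Gamma\rrr_N\Gamma$. This element is not central, and is therefore elliptic by (A2). $\Box$
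\epk

\bpk\label{change} {\bf Lemma.} {\em Let $M$ be a model of $\Sigma$.

{\rm (i)} For an algebraically closed $\F_0\subseteq\F$, the set $j\inv(\F_0)\subseteq\U$ is the covering sort of a model $M|\F_0$ of $\Sigma$ with field $\F_0$.

{\rm (ii)} For an algebraically closed $\F'\supseteq\F$, there is a model $M'$ with field $\F'$ such that $M'|\F=M$.}

{\bf Proof.} In both cases we exhibit a $\G$-stable subset of a component which $j$ maps onto the field. Then (A4) holds by \ref{points}(c) and the density of $\Gamma$ in $\tGa$, (A5) holds by \ref{curves}(b), and (A6) is automatic. So only (A2) and (A3) need checking.

(i) By \ref{points}(a), $j\inv(\F_0)=\U\cap\Ss_{\F_0}$ is $\G$-stable. By \ref{points}(d) it contains the fixed points of all elliptic elements. So it inherits (A2) and (A3).

(ii) Choose a representative of each isogeny class in $\F'\setminus\F$. Above it choose a point $x$ in the component of $\Ss_{\F'}$ containing $\U$. Let $\U'$ be the union of $\U$ and these orbits $\G x$. Since $\tG=\tGa\cdot\G=\bigcup_N\Zc\tGa\rrr_N\tGa$, the set $j(\G x)=j(\tG x)$ is exactly the isogeny class of $j(x)$. Axiom (A2) holds by \ref{points}(d). If $j_n(gx)=j_n(g'x)$, then $g'x=hgx$ with $h\in\tGa(n)$. By \ref{points}(d) again, $h\in\G\cap\tGa(n)=\Gamma(n)$, which gives (A3). $\Box$
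\epk

\section{Galois action on a fibre}

\bpk\label{serre} {\bf Serre's theorem.} {\em Let $L$ be a finitely generated field of characteristic $0$ and let $r\in\{1,2\}$. Let $\mathcal E_i$, $1\le i\le r$, be elliptic curves over $L$ which, over $\bar L$, have no complex multiplication and are not isogenous to each other. Then the action of $\Gal(\bar L/L\Qab)$ on their torsion points has open image in $\tGa^r$.}

\medskip

For number fields this is \cite[Th\'eor\`emes 3 and 6]{Se}, the hypothesis of the latter being supplied by Faltings' isogeny theorem \cite{Fa}. The general case follows by the usual specialisation. Spread $\prod\mathcal E_i$ out to an abelian scheme over a normal variety with function field $L$. By \cite[Corollary 1.5]{No}, some closed fibre has the same geometric endomorphism ring, namely $\Z^r$. The Galois image for that fibre is a subgroup of the Galois image for $L$.
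\epk

\bpk\label{rho}
We translate this to $\Ss_\F$, following \cite[\S\S6.1, 6.2]{Sh}. Let $x$ be non-special, and let $\mathcal E$ be an elliptic curve over $\Q(j(x))$ with invariant $j(x)$. Then $\Q(x)$ is generated by $j(x)$ and the values of the Weber function at the torsion points of $\mathcal E$, and $\tGa/\{\pm1\}$ acts freely on the fibre $\tGa x$. The formula $\sigma x=\rho_x(\sigma)\inv x$ defines a continuous homomorphism
$$\rho_x:\Aut(\F/\Qab(j(x)))\to\tGa/\{\pm1\}.$$
In a suitable basis it is the action on the torsion of $\mathcal E$, taken modulo $\pm1$.

If instead $x$ is special, then $\Q(x)$ is an abelian extension of an imaginary quadratic field \cite[Theorem 6.31]{Sh}. So the compositum $\Q(\CM)$ of all these fields is abelian over $\Qab$.
\epk

\bpk
Fix a transcendence basis $B$ of $\F$ over $\Q$. For $b\in B$, let $\F_b\subset\F$ be the algebraic closure of $\Q(B\setminus\{b\})$. The {\bf support} of $x\in\Ss_\F$ is
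$$\supp(x)=\{b\in B:j(x)\notin\F_b\}.$$
It is the least subset of $B$ over which $j(x)$ is algebraic, and it is finite. If $b\notin\supp(x)$, then $\Q(x)\subseteq\F_b$.
\epk

\bpk\label{key} {\bf Proposition.} {\em Let $x\in\Ss_\F$ be non-special, and let $y_1,\ldots,y_m\in\Ss_\F$ be points not isogenous to $x$. Let $K$ be the field generated by
$$B,\quad j(x),\quad \Q(\CM),\quad \Q(y_1),\ldots,\Q(y_m),\quad \F_b\ \ (b\in\supp(x)).$$
Then the orbit of $x$ under $\Gal(\F/K)$ contains $\tGa(n)x$ for some $n$.}

{\bf Proof.} We may discard those $y_i$ which are special. Put
$$L=\Qab(B,j(x),j(y_1),\ldots,j(y_m)).$$
Call a Galois extension $L'$ of $L$ in $\F$ {\em harmless} if $\rho_x(\Gal(\F/L'))$ is open. We must show that $K$ is harmless.

If $L_1,L_2$ are harmless, then so is $L_1L_2$. Indeed, the groups $N_i=\Gal(\F/L_i)$ are normal in $\Gal(\F/L)$, so
$$\Gal(\F/L_1L_2)=N_1\cap N_2\supseteq[N_1,N_2],$$
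and \ref{comm} applies. Now $K$ is the compositum of finitely many fields of the following three kinds. Each is stable under $\Gal(\F/L)$, hence Galois over $L$.

\smallskip

(a) $L\cdot\Q(y_i)$. Let $L_0$ be generated over $\Q$ by the $j$-invariants and the supports of $x,y_1,\ldots,y_m$. It is finitely generated, and $L$ is purely transcendental over $L_0\Qab$. So $\Gal(\F/L)$ maps onto $\Gal(\bar L_0/L_0\Qab)$. By \ref{serre} with $r=2$, the automorphisms fixing all torsion points of a curve with invariant $j(y_i)$ have open image under $\rho_x$. Thus $L\cdot\Q(y_i)$ is harmless. By the case $r=1$, so is $L$ itself.

(b) $L\cdot\Q(\CM)$. This is abelian over $L$, so it is fixed by all commutators in $\Gal(\F/L)$. It is harmless by \ref{comm}, since $L$ is.

(c) $L\cdot\F_b$, for $b\in\supp(x)$. Here $j(x)$ is transcendental over the algebraically closed field $\F_b$. As $\Y(n)$ is geometrically irreducible, its points above $j(x)$ are all conjugate over $\F_b(j(x))$. This holds for every $n$, so $\rho_x$ is surjective on $\Gal(\F/\F_b(j(x)))$. The field $L\cdot\F_b$ is a finite extension of $\F_b(j(x))$, and is therefore harmless. $\Box$
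\epk

\section{Extension of partial maps}

Below, $M$ and $M'$ are models of $\Sigma$, with $\U\subset\Ss_\F$ and $\U'\subset\Ss_{\F'}$ as in \ref{normal}. We write $\U(\CM)$ for the countable set of special points of $\U$.

\bpk\label{defs} {\bf Definitions.}
For $X\subseteq\U$, let $\cl(X)$ be the set of $u\in\U$ such that $j(u)$ is algebraic over $\Q(j(X))$. This is a pregeometry. Its closed sets are the sets $j\inv(\F_0)$ of \ref{change}(i).

For $\bar a\in\U^k$, let $V_n(\bar a)\subseteq\Y(n)^k$ be the Zariski closure of $j_n(\bar a)$ over $\Q$, and let
$$\locus(\bar a)=\{\bar x\in\U^k:j_n(\bar x)\in V_n(\bar a)\mbox{ for all }n\}.$$
For tuples in possibly different models, write $\bar a\equiv\bar a'$ if $V_n(\bar a)=V_n(\bar a')$ for all $n$. Since $V_n(\bar a)$ is irreducible over $\Q$ of dimension $\trd\,j(\bar a)$,
\begin{equation}\label{generic}
\mbox{if }j_n(\bar a')\in V_n(\bar a)\mbox{ for all }n\mbox{ and }\trd\,j(\bar a')\ge\trd\,j(\bar a),\mbox{ then }\bar a\equiv\bar a'.
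\end{equation}

Let $A\subseteq\U$. Call a map $\psi:A\to\U'$ {\bf admissible} if, for all finite tuples $\bar a$ from $A$ and $\bar c$ from $\U(\CM)$, there is $\bar c'$ in $\U'$ with $\bar a\bar c\equiv\psi(\bar a)\bar c'$. Note that $j(\bar c')$ is then algebraic, so $\bar c'$ lies in every closed subset of $\U'$.
\epk

\bpk\label{start} {\bf Lemma.} {\em Let $\psi:A\to\U'$ be admissible. For one of the two namings of $M'$, there is an embedding $\sigma_0:\Q(A\cup\U(\CM))\to\F'$ such that $\sigma_0a=\psi(a)$ for $a\in A$ and $\sigma_0c\in\U'$ for $c\in\U(\CM)$.}

{\bf Proof.} Fix $c_0\in\U(\CM)$, and consider a finite set $X\subseteq A\cup\U(\CM)$ containing $c_0$ and $\ttt_1c_0$. By admissibility there is a map $x\mapsto x'$ from $X$ to $\U'$ which agrees with $\psi$ on $X\cap A$ and satisfies $X\equiv X'$. So there is a field embedding $\sigma$ sending $j_n(x)$ to $j_n(x')$ for all $n$ and all $x\in X$. Extend it to the algebraic extension $\Q(X)$ of its domain. By \ref{points}(b) there is a single $\mu\in\hat\Z^\times$ with $\sigma x=\rrr_\mu x'$ for all $x\in X$. As $\sigma$ commutes with $\ttt_1$,
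$$(\ttt_1c_0)'=\rrr_\mu\inv\ttt_1\rrr_\mu\,c_0'=\ttt_{1/\mu}\,c_0'.$$
By \ref{normal}(ii), $\mu$ is rational. Hence $\mu=\pm1$.

One of the two signs occurs for a cofinal family of sets $X$. By the remark in \ref{normal}, we may choose the naming of $M'$ so that it is $+1$. For $X$ in this family, $\sigma x$ does not depend on $X$. Indeed, if $x\in A$ then $\sigma x=\psi(x)$. If $x$ is special, it is fixed by some $e\in\E$ by \ref{isog}, and $\sigma x$ is the unique fixed point of $e$ in $\U'$. So the embeddings are compatible, and $\sigma_0$ is their union. $\Box$
\epk

\bpk\label{ext} {\bf Theorem.} {\em Let $A=W\cup A_0\subseteq\U$, where $W$ is closed or empty and $A_0$ is finite. Let $\psi:A\to\U'$ be admissible, and suppose that
$$\trd\,\big(\F/\Q(j(A))\big)=\trd\,\big(\F'/\Q(j(\psi A))\big).$$
Then $\psi$ extends to an isomorphism $M\to M'$.}

{\bf Proof.} Take $\sigma_0$ from \ref{start}. Choose transcendence bases $B_0\subseteq B_1\subseteq B$ of $\Q(j(W))\subseteq\Q(j(A))\subseteq\F$. Extend $\sigma_0$ by mapping $B\setminus B_1$ bijectively to a transcendence basis of $\F'$ over $\Q(j(\psi A))$. Any further extension of $\sigma_0$ to $\F$ is now an isomorphism onto $\F'$.

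{\em The order.} Divide $\U$ into blocks of points with equal support. Each block is countable. Well-order the blocks so that the size of the support never decreases, and order each block in type at most $\omega$. Then a point $u$ has finitely many predecessors in its own block. For every other predecessor $v$ there is $b\in\supp(u)\setminus\supp(v)$, and $\Q(v)\subseteq\F_b$.

{\em The induction.} Put $D_u=A\cup\U(\CM)\cup\{v:v<u\}$ and $K_u=\Q(D_u)(B)$. We construct an increasing chain of embeddings $\sigma_u:K_u\to\F'$, beginning with $\sigma_0$, such that $\sigma_uD_u\subseteq\U'$. At limit stages we take unions. It remains to extend a given $\sigma_u$ to $K_u\cdot\Q(u)$ so that it maps $u$ into $\U'$.

If $u\in\G\cdot D_u$, then $\sigma_u$ already does so, by \ref{points}(a). Suppose not. Then $u$ is non-special, and by \ref{isog} it is not isogenous to any point of $D_u$. Apply \ref{key} to $x=u$, taking for the $y_i$ the points of $A_0$ and the predecessors of $u$ in its block. We obtain a field $K$ and an integer $n$. If $W\ne\emptyset$, then $u\notin W$ implies that some $b\in\supp(u)$ lies outside $B_0$, and so $\Q(W)\subseteq\F_b$. Together with the property of the order, this shows that $K_u\subseteq K$.

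Extend $\sigma_u$ in any way to an isomorphism $\sigma:\F\to\F'$. It maps the component containing $\U$ to the one containing $\U'$, because it maps $\U(\CM)$ into $\U'$. By (A4) there is $u'\in\U'$ with $j_n(u')=\sigma(j_n(u))$. Then $\sigma\inv u'\in\tGa(n)u$ by \ref{points}(c). So $\sigma\inv u'=\pi u$ for some $\pi\in\Gal(\F/K)$. The map $\sigma\pi$ extends $\sigma_u$ and sends $u$ to $u'$. Its restriction to $K_u\cdot\Q(u)$ is the required extension.

{\em Conclusion.} Since $j(\U)=\F$, the union of all these embeddings is an isomorphism $\sigma:\F\to\F'$ with $\sigma\U\subseteq\U'$. The set $\sigma\U$ is $\Gamma$-stable and $j$ maps it onto $\F'$, so $\sigma\U=\U'$ by (A3). Finally, $\sigma$ commutes with $\G$ and with the $j_n$. Together with the namings it gives an isomorphism $M\to M'$ extending $\psi$. $\Box$
\epk

\section{Categoricity and quasiminimality}

Part (i) of the Main Theorem is Corollary \ref{standard}. We deduce the other two parts from Theorem \ref{ext}.

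\bpk\label{cat} {\bf Proof of part (iii).}
Given $M$, let
$$\Theta:=\bigwedge_{\bar c}\ \exists\bar x\ \bigwedge_n\ j_n(\bar x)\in V_n(\bar c),$$
where $\bar c$ runs through the finite tuples from $\U(\CM)$. This is an existential $L_{\omega_1,\omega}$-sentence, true in $M$. Its witnesses have algebraic $j$-invariants, so it holds in a model $M'$ of $\Sigma$ if and only if it holds in $M'|\bar\Q$. By (\ref{generic}), it says exactly that the empty map from $M$ to $M'$ is admissible.

Applying \ref{change}(ii) to $M|\bar\Q$ gives a model of $\Sigma\,\&\,\Theta$ of any prescribed transcendence degree. Let $M'$ and $M''$ be two models of the same transcendence degree. By \ref{ext}, both $M'|\bar\Q$ and $M''|\bar\Q$ are isomorphic to $M|\bar\Q$. So the empty map from $M'$ to $M''$ is admissible, and $M'\cong M''$ by \ref{ext} again. The cardinality of an uncountable model equals its transcendence degree, because the fibres of $j$ are countable.

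Lastly, let $M_1\subseteq M_2$ be models of $\Sigma$. They have the same group sort by (R2), and so $M_1=M_2|\F_1$ by (A3) and (A4). Thus submodels correspond to algebraically closed subfields. Axioms (A1)--(A4) and $\Theta$ clearly pass to unions of chains. So does (A5), because the curves $C_{h,n}$ are defined over $\bar\Q$ and hence determined by their $\bar\Q$-points. The models of $\Sigma\,\&\,\Theta$ therefore form an abstract elementary class under inclusion. $\Box$

\medskip

{\bf Remark.} The sentence of \cite[5.10]{DZ} says in addition which group elements fix the witnesses. It implies $\Theta$ by \ref{isog}, and its truth in $M'$ depends only on $M'|\bar\Q$. So the two sentences are equivalent modulo $\Sigma$, and (iii) holds for either.
\epk

\bpk\label{QM} {\bf Quasiminimal pregeometry structures.}
Following \cite[\S5]{DZ}, regard $\U$ as a structure whose basic predicates are the loci of finite tuples, and let $\tp$ denote the complete type. There are only countably many loci, since by \ref{cat} the submodels of a given finite transcendence degree are countable and isomorphic. The conditions to be checked are those of \cite{BHHKK}, as stated in \cite[5.9]{DZ}.

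\begin{itemize}
\item[QM1.] If $\tp(v\bar w)=\tp(v'\bar w')$ and $v\in\cl(\bar w)$, then $v'\in\cl(\bar w')$.
\item[QM2.] $\U$ has infinite dimension.
\item[QM3.] The closure of a finite set is countable.
\item[QM4.] Let $W,W'$ be countable closed sets, enumerated so that $\tp(W)=\tp(W')$. If $v\notin W$ and $v'\notin W'$, then $\tp(Wv)=\tp(W'v')$.
\item[QM5.] Let $W,W'$ be countable and closed, or empty, and let $\bar w,\bar w'$ be finite tuples with $\tp(W\bar w)=\tp(W'\bar w')$. For each $v\in\cl(W\bar w)$ there is $v'$ with $\tp(W\bar wv)=\tp(W'\bar w'v')$.
\end{itemize}

The proof uses only that types are invariant under $\Aut\,M$ and decide membership in loci and their projections. So it remains valid if further invariant relations are added, for example all those definable in $M$. It also applies to quantifier-free types, as in \cite{BHHKK}, if the projections of loci are taken as basic predicates.
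\epk

\bpk {\bf Proof of part (ii).}
We first show that {\em a map $\psi:A\to\U$, where $A\subseteq\U$, preserves types if and only if it is admissible.}

If $\psi$ is admissible, then each of its finite restrictions extends to an automorphism of $M$ by \ref{ext}. So $\psi$ preserves types. Conversely, suppose that $\psi$ preserves types, and let $\bar a,\bar c$ be as in \ref{defs}. Each of $\bar a$ and $\psi(\bar a)$ lies in the locus of the other, so $\bar a\equiv\psi(\bar a)$. Moreover $\psi(\bar a)$ lies in the projection of $\locus(\bar a\bar c)$, say $\psi(\bar a)\bar c'\in\locus(\bar a\bar c)$. Since $j(\bar c)$ is algebraic, (\ref{generic}) gives $\bar a\bar c\equiv\psi(\bar a)\bar c'$.

QM1 holds because $\equiv$ preserves transcendence degrees. QM2 says that $\F$ has infinite transcendence degree. QM3 holds because the fibres of $j$ are countable.

For QM4, the given map $W\to W'$ is admissible. If $\bar a$ is a tuple from $W$, then $j_n(v)$ is generic over $j(W)$ in the geometrically irreducible curve $\Y(n)$, so $V_n(\bar av)=V_n(\bar a)\times\Y(n)$. The same holds for $W'$ and $v'$. The tuples $\bar c,\bar c'$ in the definition of admissibility lie in $W,W'$. Hence the map remains admissible when extended by $v\mapsto v'$.

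For QM5, the given map $W\bar w\to W'\bar w'$ is admissible. It is still admissible as a map between the submodels with covering sorts $\cl(W\bar w)$ and $\cl(W'\bar w')$. By \ref{ext} it extends to an isomorphism of these submodels, both transcendence degrees in the hypothesis being $0$. This isomorphism is admissible, since it preserves $\equiv$ and its domain contains $\U(\CM)$. So it preserves types, and we take $v'$ to be the image of $v$. $\Box$
\epk

\bpk {\bf Remark.}
The projections of loci are really needed above: over $\Q$, the locus of a tuple need not determine its type. Thus the homogeneity statement \cite[5.8]{DZ} should be read, over $\Q$, with types in place of loci.

To see this, let $\zeta$ be a primitive fifth root of unity and take $u\in\HH$ with $j(u)=\zeta/2$. This is not an algebraic integer, so $u$ is non-special. Choose $\sigma\in\Aut\,\C$ with $\sigma\zeta=\zeta^2$. Let $y$ be the point, in the component containing $\HH$, with $j_n(y)=\sigma(j_n(u))$ for all $n$. By \ref{key}, an automorphism fixing $j(y)$ moves $y$ to some $u'\in\HH$. Then $u\equiv u'$ and $j(u')=\zeta^2/2$.

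Suppose that $(u,\ttt_1u)\equiv(u',v')$ for some $v'\in\HH$. The first paragraph of the proof of \ref{start}, with $u$ in place of $c_0$, gives an embedding $\sigma'$ with $\sigma'u=\rrr_{\pm1}u'$. Evaluating at the constant function $\zeta$ gives $\sigma'\zeta=\zeta^{\pm1}$. Evaluating at $j$ gives $\sigma'\zeta=\zeta^2$, a contradiction.
\epk

\end{document}
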